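\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\sem}{\mathrm{sem}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\usepackage{hyperref}

\title{Optimal Leakage Bounds and Seed Lengths for Seeded Modular Coding Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The trade-off between semantic security leakage, message length and seed length of seeded modular wiretap coding schemes is determined. First, the eigenvalue bound of Wiese and Boche for biregular irreducible functions is replaced by an explicit bound which is exactly optimal in terms of the second-largest eigenvalue and the distributions of the eavesdropper's posterior densities. Next, eigenvalue bounds are shown to demand much longer seeds than necessary. For every degree pair, a single biregular function is found whose leakage through any channel of mutual information at least 1 is, up to an absolute constant factor, at most the random coding bound plus the mutual information divided by the number of seeds per message. Converses for arbitrary security components match both terms. They give the minimax leakage under a R\'enyi divergence constraint up to a constant factor, and the optimal seed length up to an additive constant. For discrete and Gaussian wiretap channels, semantic security for all error-correcting codes is possible if and only if the number of seeds per message grows faster than the blocklength. Hence the optimal seed rate equals the message rate. This rate is also attained by efficiently computable functions.
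\end{abstract}

\section{Introduction}

\subsection{Semantic security}

A sender who communicates over a wiretap channel faces two tasks. The intended receiver has to recover the message in spite of the noise, and an eavesdropper who sees the codeword through a second channel should learn next to nothing about it. \textit{Semantic security}, brought to this setting by Bellare, Tessaro and Vardy \cite{BTV}, asks that the mutual information between the message $M$ and the eavesdropper's observation $Z$ be small whatever the distribution of $M$ is.

\subsection{Seeded modular coding schemes}

A \textit{seeded modular coding scheme} assigns the two tasks to separate components. With the help of a public random seed $S\in\mc S$, a \textit{security component} maps the message $M\in\mc M$ to a random element $X$ of a larger set $\mc X$, in such a way that $M=f(S,X)$ for a fixed function $f$. An error-correcting code then carries $X$ to the receiver. The encoder of this code and the physical channel to the eavesdropper together form a channel $W$ with input alphabet $\mc X$. The leakage is $\max_MI(M\wedge Z,S)$.

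The security component should work with any error-correcting code, so it has to be chosen without knowing $W$. It consumes two resources, the redundancy $\lvert\mc X\rvert/\lvert\mc M\rvert$ and the seed. We ask how small the leakage can be made when both are given.

\subsection{Known security components}

Universal hash functions give semantic security on symmetric channels \cite{BT}. For general discrete channels one can use a construction of Hayashi and Matsumoto \cite{HM}, for which $\lvert\mc S\rvert\approx\lvert\mc X\rvert^2$.

Wiese and Boche \cite{WB} introduced \textit{biregular irreducible functions}, which associate a biregular graph with every message. Their central theorem bounds the leakage, apart from smoothing terms, by $\lambda_2\exp(D_2^\varepsilon)$. Here $\lambda_2$ is a normalized second-largest eigenvalue and $D_2^\varepsilon$ is a smooth conditional R\'enyi $2$-divergence of $W$. Using Ramanujan graphs, they achieve the secrecy capacity with $\lvert\mc S\rvert=\lvert\mc X\rvert$. They point out that their proof is restricted to the R\'enyi order 2, and they have no efficiently computable example.

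The same authors later obtained efficient components from mosaics of combinatorial designs \cite{WBmos}. At the maximal message rate, these need $\lvert\mc S\rvert\gtrsim\max(\lvert\mc X\rvert,\lvert\mc M\rvert^2)$. The more general collision-flat hash functions of \cite{WBacfu} need $\lvert\mc S\rvert\gtrsim\lvert\mc M\rvert^2$ if their collision parameter is close to $1/\lvert\mc M\rvert$. Each of these lower bounds applies to one class of functions only.

\subsection{Contributions}

Let $X$ be uniformly distributed, let $Z$ be the corresponding output of $W$, and let $g_z$ be the density of $X$ given $Z=z$ with respect to the uniform distribution. We write $I(W)=I(X\wedge Z)$ and
\[
    R_\lambda(W)=\mbb E\ln\bigl(1-\lambda+\lambda g_Z(X)\bigr).
\]
For $\lambda=1/d$, this is the bound which the standard resolvability argument \cite{Hay06,Hay11} gives for $d$ independent random codewords.

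\paragraph{The optimal eigenvalue bound}

We show that the leakage of a biregular irreducible function with second-largest eigenvalue at most $\lambda$ is bounded by an explicit quantity $\Psi_\lambda(W)\leq R_\lambda(W)$ (Theorem \ref{thm:EV}). So the spectral gap alone yields the random coding bound, with constant 1 and without smoothing. Bounds for all R\'enyi orders in $(1,2]$ follow. Given $\lambda$ and the distributions of the $g_z$, the value $\Psi_\lambda(W)$ is attained in the limit (Theorem \ref{thm:sharp}).

\paragraph{Short seeds}

Even the optimal eigenvalue bound requires the number of seeds per message to be exponential in the eavesdropper's information. We show that a linear number is enough. Whenever $\lvert\mc M\rvert$ divides $\lvert\mc S\rvert$ and is a proper divisor of $\lvert\mc X\rvert$, there is a biregular function whose leakage is at most an absolute constant times
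\begin{equation}\label{eq:intro}
    R_{\lvert\mc M\rvert/\lvert\mc X\rvert}(W)+\frac{\lvert\mc M\rvert}{\lvert\mc S\rvert}\,I(W),
\end{equation}
simultaneously for all channels with $I(W)\geq1$ (Theorem \ref{thm:short}).

\paragraph{Converses}

No security component can do better, whatever its encoder and seed distribution (Theorem \ref{thm:converse}). For every channel, some relabeling of the inputs makes it leak a constant fraction of the first term of \eqref{eq:intro}. Some $\ell$-bit function of $X$ leaks a constant fraction of $\min(1,\ell\lvert\mc M\rvert/\lvert\mc S\rvert)$. This determines the minimax leakage over channels of R\'enyi divergence at most $\ell$ up to a constant factor, in the whole range where it is small (Corollary \ref{cor:minimax}). The optimal seed length for leakage $\varepsilon$ is
\[
    \ln\lvert\mc S\rvert=\ln\lvert\mc M\rvert+\ln\ell+\ln(1/\varepsilon)+O(1).
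\]

\paragraph{Asymptotic performance}

On discrete and Gaussian wiretap channels at blocklength $n$, security components which work with all error-correcting codes exist if and only if $\lvert\mc S_n\rvert/(n\lvert\mc M_n\rvert)\to\infty$ (Theorem \ref{thm:asymptotic}). The functions behind \eqref{eq:intro} come from a probabilistic argument and are not efficient. We give efficient ones whose seed exceeds the message by $o(n)$ bits, as well as efficient, nearly Ramanujan biregular irreducible functions of every rate.

\subsection{Other related results}

Security components are related to randomness extractors, whose optimal parameters are known from Nisan and Zuckerman \cite{NZ} and Radhakrishnan and Ta-Shma \cite{RT}. Agrawal \cite{Agr} proved the existence of optimal extractors for the Kullback-Leibler divergence. Under a uniform upper bound on the $g_z$, such extractors already have the parameters in \eqref{eq:intro}, though not the required regularity. The difficulty in Theorem \ref{thm:short} is to treat all levels of $g_z$ at once while losing only a constant factor.

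For uniformly distributed messages, Cheraghchi, Didier and Shokrollahi \cite{CDS} obtain security from invertible extractors with seeds of polylogarithmic length. Our converse thus separates this weaker notion from semantic security exponentially in terms of seed length. Its factor $\ell$ is analogous to the extractor lower bounds of \cite{NZ,RT}, and its factor $\lvert\mc M\rvert$ is analogous to Shannon's bound on the key size \cite{Shannon}.

For privacy amplification under the trace distance, Regula and Tomamichel \cite{RegTom} recently sharpened the leftover hash lemma. Regula and Cheng \cite{RC} showed that the result is tight up to a constant factor for suitable $4$-universal hash families. Like these works, we interpolate between $L^1$ and $L^2$ for an upper bound and use a Khintchine inequality for a converse.

\subsection{Overview}

Sections \ref{sect:prelims} and \ref{sect:components} fix the notation and define security components. Sections \ref{sect:EV}--\ref{sect:efficient} present the results together with the short proofs. The longer proofs occupy Sections \ref{sect:proofEV}--\ref{sect:proofconverse}. Section \ref{sect:conclusion} lists what remains open, and the appendix verifies some elementary inequalities.

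\section{Preliminaries}\label{sect:prelims}

\subsection{Basic definitions and notation}

Information is measured in nats. The uniform distribution on a finite set $\mc X$ is $P_{\mc X}$. The total variation distance of two distributions is the largest difference between the probabilities they give to an event.

The mean of a function $h$ on a finite probability space is written $\av h$, the distribution being uniform unless another one is specified. A \textit{density} is a function $g\geq0$ with $\av g=1$. We set
\[
    \Phi(u)=u\ln u-u+1,\qquad\Ent(g)=\av{g\ln g}=\av{\Phi(g)}.
\]
We also need the symmetrized function $\Lambda(u)=\Phi(1+\lvert u\rvert)$, defined for all real $u$.

\begin{lem}\label{lem:Lambda}
    The function $\Lambda$ is even and convex and has the following properties.
    \begin{enumerate}
        \item $\Lambda(u)=u^2\chi(\lvert u\rvert)$ for a convex decreasing function $\chi$ with $\chi(y+2)\geq\chi(y)/3$. In particular, $\Lambda(\theta u)\geq\theta^2\Lambda(u)$ for $0\leq\theta\leq1$.
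        \item $\Lambda(u)\leq\Phi(1+u)\leq3\Lambda(u)$ for $u\geq-1$.
        \item $\Lambda(u)\leq u\ln(1+u)$ for $u\geq0$, and $u\ln(1+u)\leq6\Lambda(u)$ for $u\geq-1/2$.
        \item $\Lambda(u+w)\leq\Lambda(u)+\Lambda'(u)w+2\Lambda(w)$ for all $u,w$.
        \item $e^{t\Lambda'(u)}-1-t\Lambda'(u)\leq t^2\Lambda(u)$ for all $u$ and $0\leq t\leq1$.
    \end{enumerate}
\end{lem}

\begin{proof}
    See Appendix \ref{app:Lambda}.
\end{proof}

\subsection{Channels}

Let $W:\mc X\to\mc Z$ be a channel with finite input alphabet and arbitrary measurable output alphabet, and let $P_Z=P_{\mc X}W$. The \textit{posterior density} of $W$ at $z$ is
\[
    g_z(x)=\frac{dW(\cdot\vert x)}{dP_Z}(z).
\]
It is a density on $\mc X$ for $P_Z$-almost every $z$. For $0<\lambda\leq1$ and $0<\rho\leq1$ we define
\begin{align*}
    I(W)&=\int\Ent(g_z)\,P_Z(dz),\\
    R_\lambda(W)&=\int\av{g_z\ln(1-\lambda+\lambda g_z)}\,P_Z(dz),\\
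    D_{1+\rho}(W)&=\frac1\rho\ln\int\av{g_z^{1+\rho}}\,P_Z(dz).
\end{align*}
The last quantity is the conditional R\'enyi divergence $D_{1+\rho}(W\Vert P_{\mc X}W\vert P_{\mc X})$ of \cite{WB}. The concavity of the logarithm and the inequality $\ln(1+y)\leq y^\rho/\rho$ give
\begin{equation}\label{eq:compare}
    I(W)\leq D_{1+\rho}(W),\qquad
    \lambda I(W)\leq R_\lambda(W)\leq\frac1\rho\left(\lambda e^{D_{1+\rho}(W)}\right)^\rho.
\end{equation}
For a permutation $\pi$ of $\mc X$, the \textit{relabeled channel} $W^\pi$ is given by $W^\pi(\cdot\vert x)=W(\cdot\vert\pi(x))$. Relabeling changes none of the above quantities.

\section{Security Components}\label{sect:components}

Our converses hold for the following general notion.

\begin{defn}
    A \textit{security component} consists of finite sets $\mc S$, $\mc X$ and $\mc M\subset\mc N$ with $\lvert\mc M\rvert\geq2$, a random seed $S$ on $\mc S$, a channel $\xi:\mc S\times\mc M\to\mc X$ and a function $f:\mc S\times\mc X\to\mc N$ such that $f(s,x)=m$ whenever $\xi(x\vert s,m)>0$. Its \textit{leakage} through a channel $W:\mc X\to\mc Z$ is
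    \[
        L_\sem(\xi,W)=\max_{P_M}I(M\wedge Z,S),
    \]
    where $M$ is independent of $S$ and $Z$ is the output of the concatenation $\xi W$ on input $(S,M)$.
\end{defn}

Our constructions belong to the following class, which is taken from \cite{WB}.

\begin{defn}
    A function $f:\mc S\times\mc X\to\mc N$ is \textit{biregular} with regularity set $\mc M\subset\mc N$ and degrees $d_{\mc S},d_{\mc X}\geq1$ if for every $m\in\mc M$ the equation $f(s,x)=m$ has $d_{\mc S}$ solutions $x$ for each $s$ and $d_{\mc X}$ solutions $s$ for each $x$. By $\lambda_2(f,m)$ we denote the second-largest eigenvalue of the positive semidefinite stochastic matrix
    \[
        P_{f,m}(x,x')=\frac{\lvert\{s:f(s,x)=f(s,x')=m\}\rvert}{d_{\mc S}d_{\mc X}}.
    \]
    The function is \textit{irreducible} if $\lambda_2(f,m)<1$ for all $m\in\mc M$.
\end{defn}

A biregular function becomes a security component if $S$ is uniform and $\xi(\cdot\vert s,m)$ is the uniform distribution $Q_{f,m}(\cdot\vert s)$ on $\{x:f(s,x)=m\}$. We then write $L_\sem(f,W)$ for the leakage. The channel $Q_{f,m}$ acts on functions $h$ on $\mc X$ by
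\[
    (Q_{f,m}h)(s)=\frac1{d_{\mc S}}\sum_{x:f(s,x)=m}h(x).
\]
Since $d_{\mc S}\lvert\mc S\rvert=d_{\mc X}\lvert\mc X\rvert$, this operator preserves means, and for $\lambda\geq\lambda_2(f,m)$
\begin{equation}\label{eq:gap}
    \av{(Q_{f,m}h)^2}=\av{h\cdot P_{f,m}h}\leq\lambda\av{h^2}+(1-\lambda)\av h^2.
\end{equation}

\begin{lem}\label{lem:reduction}
    Every biregular function satisfies $L_\sem(f,W)\leq\max_{m\in\mc M}D(Q_{f,m}W\Vert P_{\mc X}W\vert P_{\mc S})$, and this conditional Kullback-Leibler divergence is given by
    \begin{equation}\label{eq:div}
        D(Q_{f,m}W\Vert P_{\mc X}W\vert P_{\mc S})=\int\Ent(Q_{f,m}g_z)\,P_Z(dz).
    \end{equation}
    If $\mc M=\mc N$, then $L_\sem(f,W)$ is at least the average of \eqref{eq:div} over $m$.
\end{lem}

\begin{proof}
    Given $(s,m)$, the output has $P_Z$-density $z\mapsto(Q_{f,m}g_z)(s)$, which proves \eqref{eq:div}. The $P_M$-average of \eqref{eq:div} is the sum of $I(M\wedge Z\vert S)=I(M\wedge Z,S)$ and $D(P_{Z\vert S}\Vert P_{\mc X}W\vert P_{\mc S})$. The second summand is nonnegative. It vanishes if $M$ is uniform on $\mc N$, because then $X$ is uniform given $S$.
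\end{proof}

\begin{ex}\label{ex:shift}
    Let $\mc M$ be an abelian group. Call a map $\mc X\to\mc M$ \textit{balanced} if all its fibers have the same size. For a family $(F_a)_{a\in\mc A}$ of balanced maps, the \textit{shifted function}
    \[
        f((a,u),x)=F_a(x)+u
    \]
    with seed set $\mc A\times\mc M$ is biregular with regularity set $\mc M$ and degrees $d_{\mc S}=\lvert\mc X\rvert/\lvert\mc M\rvert$ and $d_{\mc X}=\lvert\mc A\rvert$. This way of extending the seed is well known, see \cite{WBacfu}.
\end{ex}

\section{The Optimal Eigenvalue Bound}\label{sect:EV}

\subsection{Security by biregular irreducible functions}

For a density $g$ on $\mc X$ and $0<\lambda\leq1$, define
\begin{equation}\label{eq:Psi}
    \Psi_\lambda(g)=1+\int_0^\infty P_{\mc X}(g>y)\,\ln\bigl(\lambda y+(1-\lambda)\av{\min(g,y)}\bigr)\,dy.
\end{equation}
For a channel $W$, set $\Psi_\lambda(W)=\int\Psi_\lambda(g_z)\,P_Z(dz)$.

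\begin{thm}\label{thm:EV}
    Let $f$ be a biregular function, let $m\in\mc M$ and let $0<\lambda\leq1$ satisfy $\lambda\geq\lambda_2(f,m)$. Then for every channel $W:\mc X\to\mc Z$,
    \[
        D(Q_{f,m}W\Vert P_{\mc X}W\vert P_{\mc S})\leq\Psi_\lambda(W)\leq R_\lambda(W).
    \]
\end{thm}

\begin{proof}
    See Section \ref{sect:proofEV}.
\end{proof}

If $\lambda\geq\lambda_2(f,m)$ for all $m\in\mc M$, then Lemma \ref{lem:reduction} and \eqref{eq:compare} give
\[
    L_\sem(f,W)\leq\inf_{0<\rho\leq1}\frac1\rho\left(\lambda e^{D_{1+\rho}(W)}\right)^\rho.
\]
The choice $\rho=1$ is the unsmoothed form of the bound in \cite[Section IV]{WB}. The other choices remove the restriction discussed in \cite[Appendix C]{WB}. The next theorem shows that $\Psi_\lambda$ cannot be lowered.

\begin{thm}\label{thm:sharp}
    Let $\lambda\in(0,1)$ be rational and let $W$ be a channel with finite output alphabet $\mc Z$ and $P_Z>0$. There exist biregular irreducible functions $f_n$ with $\lambda_2(f_n,m)\leq\lambda$ for all $m$, and channels $W_n$ with output alphabets $\mc Z\times\{1,\ldots,n\}$, such that
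    \begin{enumerate}
        \item the output $(z,j)$ has probability $P_Z(z)/n$, and the distribution of its posterior density does not depend on $j$ and converges to that of $g_z$,
        \item $\lim_{n\to\infty}L_\sem(f_n,W_n)=\lim_{n\to\infty}\Psi_\lambda(W_n)=\Psi_\lambda(W)$.
    \end{enumerate}
\end{thm}

\begin{proof}
    See Section \ref{sect:proofsharp}.
\end{proof}

\subsection{Eigenvalues vs.\ seed length}

\begin{lem}\label{lem:barrier}
    Every biregular function with $\lvert\mc M\rvert\geq2$ satisfies $\lambda_2(f,m)\geq1/(2\min(d_{\mc S},d_{\mc X}))$ for all $m\in\mc M$.
\end{lem}

\begin{proof}
    The trace of $P_{f,m}$ is $K=\lvert\mc X\rvert/d_{\mc S}=\lvert\mc S\rvert/d_{\mc X}\geq2$. Its rank is at most $\min(\lvert\mc X\rvert,\lvert\mc S\rvert)=K\min(d_{\mc S},d_{\mc X})$. The eigenvalues after the first therefore sum to $K-1\geq K/2$, and fewer than $K\min(d_{\mc S},d_{\mc X})$ of them are nonzero.
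\end{proof}

Suppose that $W$ reveals a balanced function of $X$ with $e^\ell$ values. Then $\Psi_\lambda(W)=\ln(1-\lambda+\lambda e^\ell)$. By Lemma \ref{lem:barrier}, this is small only if $d_{\mc X}\gg e^\ell$. So an argument which uses nothing but the eigenvalue needs $\lvert\mc S\rvert\gg e^\ell\lvert\mc M\rvert$.

\section{The Optimal Seed Length}\label{sect:seed}

\subsection{Biregular functions with short seeds}

The main result of this paper reduces the requirement $d_{\mc X}\gg e^\ell$ to $d_{\mc X}\gg\ell$ and keeps the random coding bound up to a constant factor.

\begin{thm}\label{thm:short}
    For all integers $K,d_{\mc S}\geq2$ and $d_{\mc X}\geq1$ there exists a biregular function $f:\mc S\times\mc X\to\mc M$ with regularity set $\mc M$, where $\lvert\mc M\rvert=K$, $\lvert\mc X\rvert=Kd_{\mc S}$ and $\lvert\mc S\rvert=Kd_{\mc X}$, such that every channel $W$ with input alphabet $\mc X$ satisfies
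    \[
        L_\sem(f,W)\leq\max_{m\in\mc M}D(Q_{f,m}W\Vert P_{\mc X}W\vert P_{\mc S})
        \leq C\left(R_{1/d_{\mc S}}(W)+\frac1{d_{\mc S}}+\frac{1+I(W)}{d_{\mc X}}\right).
    \]
    One can take $C=1200$.
\end{thm}

\begin{proof}
    See Section \ref{sect:proofshort}.
\end{proof}

If $I(W)\geq1$, then $1/d_{\mc S}\leq R_{1/d_{\mc S}}(W)$ by \eqref{eq:compare}, and the bound is at most $2C$ times \eqref{eq:intro}. Irreducibility of $f$ is neither claimed nor needed.

\subsection{Converses}

\begin{thm}\label{thm:converse}
    Every security component has the following two properties.
    \begin{enumerate}
        \item Assume that $\lvert\mc X\rvert=d\lvert\mc M\rvert$ for an integer $d\geq2$. Then for every channel $W:\mc X\to\mc Z$ there is a permutation $\pi$ of $\mc X$ with
        \[
            L_\sem(\xi,W^\pi)\geq\frac1{600}R_{1/d}(W).
        \]
        \item Let $V$ be a channel with input alphabet $\{-1,1\}$ whose two output distributions have total variation distance $\delta$. Then for every integer $\ell\geq1$ there is a map $h:\mc X\to\{-1,1\}^\ell$ whose concatenation with the memoryless extension $V^\ell$ satisfies
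        \[
            L_\sem(\xi,hV^\ell)\geq2^{-14}\delta^2\min\left(1,\frac{\ell\lvert\mc M\rvert}{\lvert\mc S\rvert}\right).
        \]
    \end{enumerate}
\end{thm}

\begin{proof}
    See Section \ref{sect:proofconverse}.
\end{proof}

Both operations are natural for modular schemes. The first one renumbers the codewords of the error-correcting code, and the second one appends check symbols to them. Neither affects the error probability.

Fix $K,d_{\mc S},d_{\mc X}$ as in Theorem \ref{thm:short}, and let $0<\rho\leq1$ and $\ell\geq1$. The \textit{minimax leakage} is
\[
    L^*=\inf_\xi\ \sup_{W:D_{1+\rho}(W)\leq\ell}L_\sem(\xi,W),
\]
where the infimum is over all security components with $\lvert\mc M\rvert=K$, $\lvert\mc X\rvert=Kd_{\mc S}$ and $\lvert\mc S\rvert=Kd_{\mc X}$.

\begin{cor}\label{cor:minimax}
    There are positive constants $c_\rho,C_\rho$ depending only on $\rho$ such that
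    \[
        c_\rho\min(1,\eta)\leq L^*\leq C_\rho\eta,\qquad\text{where}\quad
        \eta=\left(\frac{e^\ell\lvert\mc M\rvert}{\lvert\mc X\rvert}\right)^\rho+\frac{\ell\lvert\mc M\rvert}{\lvert\mc S\rvert}.
    \]
    One biregular function satisfies the upper bound for all $\rho$ and $\ell$.
\end{cor}

\begin{proof}
    The upper bound follows from Theorem \ref{thm:short} and \eqref{eq:compare}.

    For the lower bound, let $W$ reveal a balanced function of $X$ with $d_{\mc S}$ values with probability $p=\min(1,(e^{\rho\ell}-1)d_{\mc S}^{-\rho})$, and let it output an erasure otherwise. Then $e^{\rho D_{1+\rho}(W)}=1-p+pd_{\mc S}^\rho\leq e^{\rho\ell}$ and $R_{1/d_{\mc S}}(W)=p\ln(2-1/d_{\mc S})\geq p\ln(3/2)$. Since $e^{\rho\ell}-1\geq(1-e^{-\rho})e^{\rho\ell}$, the first part of Theorem \ref{thm:converse} accounts for the first term of $\eta$.

    A deterministic channel with at most $2^{\lfloor\ell\rfloor}$ outputs satisfies $D_{1+\rho}\leq D_2\leq\ell\ln2$. So the second part of Theorem \ref{thm:converse}, with noiseless $V$, accounts for the second term.
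\end{proof}

Consequently, for all $\varepsilon$ below a threshold depending only on $\rho$, leakage $\varepsilon$ against this class of channels requires lengths at least
\[
    \ln\lvert\mc X\rvert=\ln\lvert\mc M\rvert+\ell+\frac1\rho\ln\frac1\varepsilon+O_\rho(1),\qquad
    \ln\lvert\mc S\rvert=\ln\lvert\mc M\rvert+\ln\frac\ell\varepsilon+O_\rho(1),
\]
and lengths of this form can be attained simultaneously.

\section{Asymptotic Consequences}\label{sect:asymptotics}

Let $(T,U)$ be a memoryless wiretap channel, where $T$ leads to the receiver and $U$ to the eavesdropper. We assume that it is discrete without input constraints, or Gaussian with power constraint $\Gamma$. Let $C_T$ and $C_U$ be the capacities of $T$ and $U$, and assume $C_U>0$.

We call a sequence of security components $\xi_n:\mc S_n\times\mc M_n\to\mc X_n$ \textit{universally secure} if $L_\sem(\xi_n,\phi_nU^n)\to0$ whenever the $\phi_n$ are the encoders of blocklength-$n$ error-correcting codes for $T$ which have message sets $\mc X_n$, obey the input constraint and have vanishing maximal error probability.

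\begin{thm}\label{thm:asymptotic}
    Let $r<C_T$ and $0<r'<r-C_U$. Assume that $\lvert\mc M_n\rvert$ divides $\lvert\mc X_n\rvert$ and $\lvert\mc S_n\rvert$, and that
    \[
        \lim_{n\to\infty}\frac{\ln\lvert\mc X_n\rvert}n=r,\qquad\lim_{n\to\infty}\frac{\ln\lvert\mc M_n\rvert}n=r'.
    \]
    A universally secure sequence of security components on these sets exists if and only if
    \[
        \frac{\lvert\mc S_n\rvert}{n\lvert\mc M_n\rvert}\longrightarrow\infty.
    \]
    More precisely, there are biregular functions whose leakage is $O(e^{-\gamma n}+n\lvert\mc M_n\rvert/\lvert\mc S_n\rvert)$ for some $\gamma>0$, uniformly in the error-correcting code.
\end{thm}

\begin{proof}
    For sufficiency, let $P^*$ be the capacity-achieving output distribution of $U$. Let $0<\rho<1$ and $\beta=1/(1-\rho)$. In the discrete case, let $C(\beta)$ be the maximum over $a$ of the R\'enyi divergence $D_\beta(U(\cdot\vert a)\Vert P^*)$. In the Gaussian case this divergence is an increasing affine function of $a^2$, and we let $C(\beta)$ be its value at $a^2=\Gamma$. In both cases, $C(\beta)\to C_U$ as $\beta\to1$. Fix $\rho$ such that $C(\beta)<r-r'$.

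    Let $w(z\vert x)$ and $q(z)$ be the densities of $W=\phi_nU^n$ and $(P^*)^n$ with respect to the counting or Lebesgue measure $\mu$, and write $w_z=w(z\vert\cdot)$. Then
    \begin{align*}
        e^{\rho D_{1+\rho}(W)}=\int\frac{\av{w_z^\rho w_z}}{\av{w_z}^\rho}\,d\mu
        \stackrel{(a)}{\leq}\int\av{w_z^\beta}^{1/\beta}d\mu
        \stackrel{(b)}{\leq}\left(\int\av{w_z^\beta}q^{1-\beta}\,d\mu\right)^{1/\beta}
        \stackrel{(c)}{\leq}e^{\rho nC(\beta)},
    \end{align*}
    where $(a)$ is H\"older's inequality, $(b)$ is Jensen's inequality for the density $q$, and $(c)$ is the additivity of R\'enyi divergence, combined with convexity if $\phi_n$ is stochastic. Thus $D_{1+\rho}(W)\leq nC(\beta)$, and Corollary \ref{cor:minimax} gives the stated bound.

    For necessity, choose $\sigma>0$ with $r<(1-\sigma)C_T$ and set $\ell=\lfloor\sigma n\rfloor$. There are codes for $T$ with blocklength $n-\ell$, message set $\mc X_n$ and vanishing error probability. Let $V$ be the restriction of $U$ to two inputs with different output distributions, namely $\pm\sqrt\Gamma$ in the Gaussian case. Take $h$ from Theorem \ref{thm:converse}, append the $\ell$ inputs specified by $h(x)$ to the codeword of $x$, and let the decoder ignore them. The leakage with this code is at least $2^{-14}\delta^2\min(1,\ell\lvert\mc M_n\rvert/\lvert\mc S_n\rvert)$, where $\delta>0$ does not depend on $n$.
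\end{proof}

\begin{rem}
    In the discrete case, suppose that the codewords use only symbols from the support of a distribution $P$ and that their types converge uniformly to $P$. Then the sufficiency proof works with $P^*=PU$ and with $I(P,U)$ in place of $C_U$. After prefixing an auxiliary channel as in \cite[Section VII]{WB}, it follows that the secrecy capacity of every discrete wiretap channel is achieved with seeds of length $\ln\lvert\mc M_n\rvert+O(\ln n)$. For Gaussian channels this follows from the theorem directly.

    The necessity does not contradict the seed reuse technique of \cite{BT,WB}, which only has to be secure for codes composed of separately encoded blocks.
\end{rem}

\section{Efficient Biregular Functions}\label{sect:efficient}

We call a biregular function \textit{efficient} if it can be evaluated, and $Q_{f,m}(\cdot\vert s)$ can be sampled, in time polynomial in $\ln\lvert\mc X\rvert$. The two constructions of this section are obtained by shifting known families of linear maps.

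\subsection{Nearly optimal eigenvalues}

The first family is of the type used by Hayashi and Tsurumaru \cite{HT} for dual universal hashing. Let $b,k\geq1$, $q=2^b$ and $t=\lceil k/b\rceil$, and let $A:\mbb F_q^t\to\mbb F_2^k$ be a surjective $\mbb F_2$-linear map. On $\mc S=\mc X=\mbb F_q\times\mbb F_2^k$ define
\[
    f\bigl((a,u),(y,v)\bigr)=u+v+A(ay,a^2y,\ldots,a^ty).
\]

\begin{lem}
    The function $f$ is efficient and biregular with regularity set $\mbb F_2^k$ and $d_{\mc S}=d_{\mc X}=q$. It satisfies $\lambda_2(f,m)\leq t/q$ for all $m$.
\end{lem}

\begin{proof}
    Only the eigenvalue bound needs proof. Let $h(y,v)=c(y)\omega(v)$ for a character $\omega$ of $\mbb F_2^k$. Then $\omega(A(ay,\ldots,a^ty))=(-1)^{\operatorname{Tr}(p(a)y)}$ for a polynomial $p$ of degree at most $t$ without constant term, which is nonzero exactly if $\omega$ is nontrivial. Hence
    \[
        (Q_{f,m}h)(a,u)=\omega(m+u)\,\hat c(p(a)),\qquad\text{where}\quad\hat c(w)=\frac1q\sum_yc(y)(-1)^{\operatorname{Tr}(wy)}.
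    \]
    For nontrivial $\omega$, the polynomial takes each value at most $t$ times, so Parseval's identity gives $\av{(Q_{f,m}h)^2}\leq(t/q)\av{h^2}$. For trivial $\omega$ and $\av c=0$, we get $Q_{f,m}h=0$. Different characters give orthogonal functions with orthogonal images, and the claim follows.
\end{proof}

For every fixed rate $k/(k+b)\in(0,1)$, this is within a constant factor of the bound of Lemma \ref{lem:barrier}.

\subsection{Optimal seed rate}

We use the extractors of Raz, Reingold and Vadhan \cite{RRV}, whose linearity is also exploited in \cite{CDS}. There is an absolute constant $c_0$ with the following property. Let $0<\varepsilon<1/2$, $t=\lceil c_0\log_2^3(\nu/\varepsilon)\rceil$ and $k+t\leq\nu$. Then there are linear maps $E_a:\mbb F_2^\nu\to\mbb F_2^k$, $a\in\{0,1\}^t$, computable in polynomial time, such that for every random variable $X$ with point probabilities at most $2^{-k-t}$, the total variation distance of $E_a(X)$ from uniform is at most $\varepsilon$ on average over $a$.

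\begin{lem}\label{lem:efficient}
    For these parameters there is an efficient biregular function with $\lvert\mc X\rvert=2^\nu$, $\lvert\mc M\rvert=2^k$ and $\lvert\mc S\rvert=2^{k+t}$ such that for every channel $W$, with uniform input $X$ and output $Z$,
    \[
        L_\sem(f,W)\leq(1+k)\bigl(2\varepsilon+\mbb P[g_Z(X)>2^{\nu-k-t}]\bigr).
    \]
\end{lem}

\begin{proof}
    If $E_a$ is not onto, its output always has distance at least $1/2$ from uniform. Replacing all such maps by a coordinate projection therefore at most doubles the error. Let $f$ be the shifted function of the resulting family. It is inverted by Gaussian elimination.

    Set $c=2^{\nu-k-t}\geq1$. Every density $g$ is within total variation distance $\av{(g-c)_+}$ of a density bounded by $c$. So $Y=Q_{f,m}g$ satisfies $\av{(Y-1)_+}=\av{(1-Y)_+}\leq2\varepsilon+\av{g1_{\{g>c\}}}$. Since $Y\leq2^k$, we have $\Phi(Y)\leq(1-Y)_++k(Y-1)_+$. Now apply Lemma \ref{lem:reduction}.
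\end{proof}

In the setting of Theorem \ref{thm:asymptotic}, with cardinalities which are powers of two, take $\varepsilon=2^{-n^{1/4}}$. The probability in Lemma \ref{lem:efficient} is exponentially small by Markov's inequality and the bound $D_{1+\rho}(W)\leq nC(\beta)$. So there are efficient universally secure components whose seed exceeds the message by $O(n^{3/4})$ bits.

\section{Proof of Theorem \ref{thm:EV}}\label{sect:proofEV}

Fix a density $g$ and $0<\lambda\leq1$. We first construct an operator which satisfies \eqref{eq:gap} with equality and maps truncations of $g$ to truncations of the image of $g$. These two properties will then be seen to make it extremal.

\subsection{The extremal operator}

Set
\[
    \tau(y)=\lambda+(1-\lambda)P_{\mc X}(g>y),\qquad t(y)=\int_0^y\tau(y')\,dy'=\lambda y+(1-\lambda)\av{\min(g,y)}.
\]
The function $t$ is an increasing bijection of $[0,\infty)$. Let $y_1>\cdots>y_r$ be the values of $g$, and let $p_i=P_{\mc X}(g\geq y_i)$ and $\tau_i=\lambda+(1-\lambda)p_i$. Both $\tau_i$ and $p_i/\tau_i$ are nondecreasing in $i$ and equal $1$ for $i=r$. We can therefore define random variables $H$ and $J$ on $\{1,\ldots,r\}$ by
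\begin{equation}\label{eq:HJ}
    \mbb P[J\leq i]=\frac{p_i}{\tau_i},\qquad\mbb P[H\leq i\vert J=j]=\tau_i1_{\{j\leq i\}}.
\end{equation}
Then $\mbb P[H\leq i]=p_i$, so $y_H$ is distributed like $g$. We identify functions of $g$ with functions of $H$ and set $Q_0h=\mbb E[h\vert J]$.

\begin{lem}\label{lem:extremal}
    For all functions $h,h'$ of $g$ and all $c\geq0$,
    \begin{align}
        \av{Q_0h\cdot Q_0h'}&=\lambda\av{hh'}+(1-\lambda)\av h\av{h'},\label{eq:iso}\\
        Q_0\min(g,c)&=\min(Q_0g,t(c)).\label{eq:trunc}
    \end{align}
    Moreover, $\Ent(Q_0g)=\Psi_\lambda(g)\leq\av{g\ln(1-\lambda+\lambda g)}$.
\end{lem}

\begin{proof}
    By bilinearity it suffices to check \eqref{eq:iso} for $h=1_{\{H\leq i\}}$ and $h'=1_{\{H\leq k\}}$ with $i\leq k$. The left-hand side is then $\tau_i\tau_k\mbb P[J\leq i]=p_i\tau_k=\lambda p_i+(1-\lambda)p_ip_k$, as required.

    By \eqref{eq:HJ}, $Q_01_{\{g>y\}}=\tau(y)1_{\{y_J>y\}}$. Integration over $0\leq y\leq c$ gives $Q_0\min(g,c)=t(\min(y_J,c))$. For large $c$ this says that $Q_0g=t(y_J)$, and \eqref{eq:trunc} follows. Since $\tau(y)\mbb P[y_J>y]=P_{\mc X}(g>y)$ and $\av g=1$,
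    \[
        \Ent(Q_0g)=\int_0^\infty\bigl(1+\ln t(y)\bigr)\tau(y)\,\mbb P[y_J>y]\,dy=\Psi_\lambda(g).
    \]
    Finally, \eqref{eq:iso} means that $\mbb E[Q_0g\vert H]=1-\lambda+\lambda g$. By Jensen's inequality conditional on $H$,
    \[
        \Ent(Q_0g)=\mbb E[g\ln Q_0g]\leq\av{g\ln(1-\lambda+\lambda g)}.\qedhere
    \]
\end{proof}

\subsection{Completion of the proof}

Write $Q=Q_{f,m}$. For $a>0$, let $\kappa_a(u)=u^2/2$ if $0\leq u\leq a$ and $\kappa_a(u)=au-a^2/2$ if $u>a$. As $\kappa_a'\leq a$ and $\kappa_a(v)\leq v^2/2$,
\begin{equation}\label{eq:huber}
    \kappa_a(u)\leq\frac{v^2}2+a(u-v)\qquad(0\leq v\leq u),
\end{equation}
with equality for $v=\min(u,a)$. Choose $c$ with $t(c)=a$ and let $b=\min(g,c)$. Then
\begin{align*}
    \av{\kappa_a(Qg)}
    \stackrel{(a)}{\leq}\frac{\av{(Qb)^2}}2+a\av{g-b}
    \stackrel{(b)}{\leq}\frac{\av{(Q_0b)^2}}2+a\av{g-b}
    \stackrel{(c)}{=}\av{\kappa_a(Q_0g)}.
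\end{align*}
Here $(a)$ is \eqref{eq:huber} for $0\leq Qb\leq Qg$, $(b)$ follows from \eqref{eq:gap} and \eqref{eq:iso}, and $(c)$ follows from \eqref{eq:trunc} and the equality case of \eqref{eq:huber}.

Now $\Phi''(u)=1/u=\int_0^\infty\kappa_a''(u)a^{-2}\,da$. Taylor's formula at $u=1$ therefore gives
\[
    \Phi(u)=\int_0^\infty\bigl(\kappa_a(u)-\kappa_a(1)-\kappa_a'(1)(u-1)\bigr)\frac{da}{a^2},
\]
with a nonnegative integrand. Both $Qg$ and $Q_0g$ have mean $1$, so $\Ent(Qg)\leq\Ent(Q_0g)$. Apply this and Lemma \ref{lem:extremal} to every $g_z$ and integrate using \eqref{eq:div}. This proves Theorem \ref{thm:EV}.

\section{Proof of Theorem \ref{thm:sharp}}\label{sect:proofsharp}

\subsection{A single density}

Let $g$ be a density and let $H,J$ be as in \eqref{eq:HJ}. Their joint distribution is rational. Choose integers $K\geq2$ and $d\geq1/\lambda$ such that all $K\mbb P[J=j]$ and all $d\,\mbb P[H=i\vert J=j]$ are integers. Divide a set $\mc X'$ of size $Kd$ into levels, where level $i$ has $Kd\,\mbb P[H=i]$ elements, and regard $g$ as the density on $\mc X'$ which equals $y_i$ on level $i$. Give type $j$ to exactly $K\mbb P[J=j]$ elements of $\mbb Z_K$.

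Consider all maps $F:\mc X'\to\mbb Z_K$ such that the fiber of each element of type $j$ contains exactly $d\,\mbb P[H=i\vert J=j]$ points of level $i$. Such maps exist and are balanced. Let $f$ be the shifted function of this family.

On functions of the level, $Q_{f,m}$ acts like $Q_0$, the role of $J$ being played by the type of $m-u$. Hence $\Ent(Q_{f,m}g)=\Psi_\lambda(g)$. The diagonal entries of $P_{f,m}$ equal $1/d$, and by symmetry the other entries depend only on the levels of $x$ and $x'$. So the space of functions of the level is invariant under $P_{f,m}$, and by \eqref{eq:iso} its elements of mean zero have eigenvalue $\lambda$. Its orthogonal complement is spanned by the functions of mean zero supported on a single level. These have eigenvalue $1/d-P_{f,m}(x,x')\leq\lambda$, where $x\neq x'$ lie in that level. Thus $\lambda_2(f,m)\leq\lambda$.

\subsection{Construction of the channels}

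Carry out the above for every $g_z$. Let $f_n$ be the Cartesian product of $n$ copies of each of the resulting functions, with input $x=(x_{z,j})_{z\in\mc Z,1\leq j\leq n}$. Its matrices $P_{f_n,m}$ are tensor products, so $\lambda_2(f_n,m)\leq\lambda$. Define
\[
    W_n(z,j\vert x)=\frac{P_Z(z)}nG_{z,j}(x),\qquad G_{z,j}(x)=\frac{g_z(x_{z,j})}{\frac1n\sum_{i=1}^ng_z(x_{z,i})},
\]
with $G_{z,j}(x)=1$ if the denominator vanishes. By symmetry, $(z,j)$ has probability $P_Z(z)/n$ and posterior density $G_{z,j}$.

We have $G_{z,j}\leq n$. By Hoeffding's inequality \cite{Hoeffding}, the denominator is within $n^{-1/3}$ of $1$ except with probability $e^{-\Omega(n^{1/3})}$. Therefore $G_{z,j}-g_z(x_{z,j})$ tends to zero in $L^2$, which proves the first claim.

The operators $Q_{f_n,m}$ are contractions of $L^2$, and they map $g_z(x_{z,j})$ to a function distributed like $Q_0g_z$. Since $\Phi$ is continuous and grows at most quadratically, $\Ent(Q_{f_n,m}G_{z,j})\to\Psi_\lambda(g_z)$ uniformly in $m$ and $j$. The two bounds of Lemma \ref{lem:reduction} now give $L_\sem(f_n,W_n)\to\Psi_\lambda(W)$.

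Finally, the argument of the logarithm in \eqref{eq:Psi} lies between $\lambda y$ and $y$, and the probability that $G_{z,j}>y$ is $O(y^{-2})$ uniformly in $n$. Dominated convergence gives $\Psi_\lambda(G_{z,j})\to\Psi_\lambda(g_z)$, and the proof of Theorem \ref{thm:sharp} is complete.

\section{Proof of Theorem \ref{thm:short}}\label{sect:proofshort}

Write $d=d_{\mc S}$, $B=d_{\mc X}$ and $N=Kd$, and let $\mc M=\mbb Z_K$. The function $f$ will be the shifted function of $B$ random balanced maps. We first analyze completely random maps, and we balance them at the end.

As in the method of Kahn and Szemer\'edi \cite{FKS}, functions are decomposed into dyadic levels. Bounding the levels separately would cost a factor which grows with their number. Instead, we expose the points in decreasing order of their levels and control all levels with one family of supermartingales.

\subsection{Dyadic functions}

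Let $F_a(x)$, for $1\leq a\leq B$ and $x\in\mc X$, be independent and uniformly distributed on $\mc M$. For $v:\mc X\to[0,\infty)$ define
\[
    Y_a^v(y)=\frac1d\sum_{x\in\mc X}v(x)\left(1_{\{F_a(x)=y\}}-\frac1K\right),\qquad
    J_F(v)=\frac1{BK}\sum_{a=1}^B\sum_{y\in\mc M}\Lambda\bigl(Y_a^v(y)\bigr).
\]
Note that $J_F$ is convex in $v$. Let $\mc V$ be the finite set of functions $v:\mc X\to\{0,1,2,4,8,\ldots\}$ with $\av v\leq3$.

\begin{lem}\label{lem:dyadic}
    There is a random variable $\Xi=\Xi(F)\geq0$ with $\mbb E\Xi\leq2$ such that all $v\in\mc V$ satisfy
    \[
        J_F(v)\leq8d\av{\Lambda(v/d)}+\frac{12}B\bigl(\Xi+2\av{v\ln v}\bigr).
    \]
\end{lem}

\begin{proof}
    Order the support of $v$ by decreasing value, breaking ties according to a fixed order of $\mc X$. For $x\in\supp(v)$, let $v_{<x}\in\mc V$ agree with $v$ on the predecessors of $x$ and vanish elsewhere.

    \textit{Increments.} Fix $a$ and $x$, and write $Y=Y_a^{v_{<x}}$ and $w=v(x)/d$. Adding the point $x$ changes $Y(y)$ by $\Delta(y)=w(1_{\{F_a(x)=y\}}-1/K)$. By convexity, $\sum_y\Lambda(\Delta(y))\leq\Lambda(w)+K\Lambda(w/K)\leq2\Lambda(w)$. So by part 4) of Lemma \ref{lem:Lambda}, the sum $\sum_y\Lambda(Y(y))$ grows by at most $w\zeta_{a,x}+4\Lambda(w)$, where
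    \[
        \zeta_{a,x}=\Lambda'\bigl(Y(F_a(x))\bigr)-\frac1K\sum_y\Lambda'(Y(y)).
    \]
    Summing over $a$ and $x$, we obtain
    \begin{equation}\label{eq:increments}
        J_F(v)\leq4d\av{\Lambda(v/d)}+\frac1{NB}\sum_{x\in\supp(v)}v(x)\sum_a\zeta_{a,x}.
    \end{equation}

    \textit{Exponential moments.} Set $t=1/6$. Given the values of $F$ at the predecessors of $x$, the $\zeta_{a,x}$ are independent for different $a$. By $\ln u\leq u-1$ and part 5) of Lemma \ref{lem:Lambda}, the logarithm of the conditional expectation of $e^{t\zeta_{a,x}}$ is at most
    \[
        \frac1K\sum_y\left(e^{t\Lambda'(Y(y))}-1-t\Lambda'(Y(y))\right)\leq\frac{t^2}K\sum_y\Lambda(Y(y)).
    \]
    Define
    \[
        \eta_x(v)=t\sum_a\zeta_{a,x}-t^2BJ_F(v_{<x}),\qquad\Sigma(v)=\sum_{x\in\supp(v)}\eta_x(v).
    \]
    Successive conditioning shows that $\mbb Ee^{\Sigma(v)}\leq1$ for every fixed $v\in\mc V$.

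    \textit{A weighted union bound.} For $j\geq0$, let $\mc V_j$ consist of those $v\in\mc V$ whose nonzero values are all at least $2^j$, and set
    \[
        \Xi_j=\ln\sum_{v\in\mc V_j}e^{\Sigma(v)}\prod_{x\in\supp(v)}v(x)^{-2}.
    \]
    The term $v=0$ shows that $\Xi_j\geq0$. By Jensen's inequality,
    \[
        \mbb E\Xi_j\leq N\ln\Bigl(1+\sum_{i\geq j}4^{-i}\Bigr)\leq\frac43N4^{-j}.
    \]
    Let $c_0=1$ and $c_j=2^{j-1}$ for $j\geq1$. Then $\Xi=N^{-1}\sum_jc_j\Xi_j$ satisfies $\mbb E\Xi\leq2$.

    Every $v\in\mc V$ can be written as $v=\sum_jc_j1_{\{v\geq2^j\}}$. The function $v^{(j)}=v1_{\{v\geq2^j\}}$ belongs to $\mc V_j$. Its support is an initial segment of the order, so $\eta_x(v^{(j)})=\eta_x(v)$ on this support. Hence
    \begin{align}
        \sum_{x\in\supp(v)}v(x)\eta_x(v)=\sum_jc_j\Sigma(v^{(j)})
        &\leq\sum_jc_j\Bigl(\Xi_j+2\sum_{x:v(x)\geq2^j}\ln v(x)\Bigr)\notag\\
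        &=N\bigl(\Xi+2\av{v\ln v}\bigr).\label{eq:abel}
    \end{align}

    \textit{Induction.} Insert $\sum_a\zeta_{a,x}=\eta_x(v)/t+tBJ_F(v_{<x})$ in \eqref{eq:increments}. Using \eqref{eq:abel} and $t\av v\leq1/2$, we get for $v\neq0$
    \[
        J_F(v)\leq4d\av{\Lambda(v/d)}+\frac6B\bigl(\Xi+2\av{v\ln v}\bigr)+\frac12\max_{x\in\supp(v)}J_F(v_{<x}).
    \]
    The first two terms do not increase if $v$ is replaced by $v_{<x}$. Since $J_F(0)=0$, the lemma follows by induction on the size of the support.
\end{proof}

\subsection{General densities}

For a density $g$, write $r(g)=\av{g\ln(1+(g-1)/d)}$.

\begin{lem}\label{lem:rounding}
    All densities $g$ on $\mc X$ satisfy
    \[
        J_F(g)\leq16r(g)+\frac{96}d+\frac{24\Ent(g)+12\Xi+27}B.
    \]
\end{lem}

\begin{proof}
    Let $G(x)$ be the smallest element of $\{1,2,4,\ldots\}$ which is at least $g(x)$. Then $G\leq1+2g$. Let $v(x)$ equal $G(x)$ with probability $g(x)/G(x)$ and $0$ otherwise. Then $v\in\mc V$ always, and $v(x)$ has expectation $g(x)$. For fixed $F$, the convexity of $J_F$, Lemma \ref{lem:dyadic} and part 3) of Lemma \ref{lem:Lambda} give
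    \[
        J_F(g)\leq8\av{g\ln(1+G/d)}+\frac{12}B\bigl(\Xi+2\av{g\ln G}\bigr).
    \]
    With $h=1+(g-1)/d\geq1/2$ we have
    \[
        1+\frac Gd\leq2h-1+\frac3d\leq h^2\left(1+\frac{12}d\right),
    \]
    so $\av{g\ln(1+G/d)}\leq2r(g)+12/d$. By Jensen's inequality, $\av{g\ln G}\leq\Ent(g)+\ln\av G\leq\Ent(g)+\ln3$. It remains to note that $24\ln3<27$.
\end{proof}

\subsection{Balancing}

We pass to balanced maps by a convexity argument, in the spirit of the comparison of sampling with and without replacement in \cite{Hoeffding}. Independently for each $a$, let $F_a'$ be chosen uniformly among those balanced maps which agree with $F_a$ at as many points as possible. Define $J_{F'}$ like $J_F$.

\begin{lem}\label{lem:balancing}
    Every density $g$ satisfies $J_{F'}(g)\leq4\,\mbb E[J_F(g)\vert F']$.
\end{lem}

\begin{proof}
    The joint distribution of $F_a$ and $F_a'$ is invariant under permutations of $\mc X$ and of $\mc M$. These act transitively on the balanced maps. The stabilizer of a balanced map $F_a'$ is transitive on the pairs $(x,y)$ with $F_a'(x)=y$, and also on the remaining pairs. With $p=\mbb P[F_a(x)=F_a'(x)]$, it follows that
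    \begin{equation}\label{eq:theta}
        \mbb P[F_a(x)=y\vert F']-\frac1K=\theta\left(1_{\{F_a'(x)=y\}}-\frac1K\right),\qquad\theta=1-\frac{1-p}{1-1/K}.
    \end{equation}
    The size $n_y$ of $F_a^{-1}(y)$ has mean $d$ and variance $d(1-1/K)$, and the two maps agree at $\sum_y\min(n_y,d)$ points. Hence $1-p=\mbb E\lvert n_y-d\rvert/(2d)$, and since $d,K\geq2$,
    \[
        0\leq1-\theta\leq\frac1{2\sqrt{d(1-1/K)}}\leq\frac12.
    \]
    By \eqref{eq:theta}, Jensen's inequality and part 1) of Lemma \ref{lem:Lambda}, $\mbb E[J_F(g)\vert F']\geq\theta^2J_{F'}(g)$.
\end{proof}

\subsection{Completion of the proof}

Fix a realization of $F'$ with $\mbb E[\Xi\vert F']\leq2$. This choice does not depend on any density or channel. Let $f$ be the shifted function of $(F_a')_{a=1}^B$. Since the maps are balanced, $\av{\Lambda(Q_{f,m}g-1)}=J_{F'}(g)$ for every density $g$ and every $m$. Part 2) of Lemma \ref{lem:Lambda} and Lemmas \ref{lem:rounding} and \ref{lem:balancing} give
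\[
    \Ent(Q_{f,m}g)\leq3J_{F'}(g)\leq192\,r(g)+\frac{1152}d+\frac{288\Ent(g)+612}B.
\]
Setting $g=g_z$ and applying Lemma \ref{lem:reduction} proves Theorem \ref{thm:short}.

\section{Proof of Theorem \ref{thm:converse}}\label{sect:proofconverse}

Throughout this section, $K=\lvert\mc M\rvert$ and $N=\lvert\mc X\rvert$.

\subsection{Random subsets}

\begin{lem}\label{lem:sampling}
    Let $d\geq2$ and $N\geq2d$. Let $g$ be a density on $\mc X$ and let $Y$ be the mean of $u=g-1$ over a uniformly random subset of size $d$. Then
    \[
        \mbb E\Lambda(Y)\geq\frac d{24}\av{\Lambda(u/d)}\geq\frac1{144}\av{g\ln(1+u/d)}.
    \]
\end{lem}

\begin{proof}
    Draw distinct points $x_1,x_1',\ldots,x_d,x_d'$ at random, and form the subset by letting independent fair signs $\epsilon_i$ pick one point of each pair. Then $Y=Y_0+\sum_i\epsilon_i\delta_i$, where $\delta_i=(u(x_i)-u(x_i'))/(2d)$ and $Y_0$ does not depend on the signs. Let $\sigma^2=\sum_i\delta_i^2$. Khintchine's inequality \cite{Szarek} states that the mean of $\lvert\sum_i\epsilon_i\delta_i\rvert$ over the signs is at least $\sigma/\sqrt2$. As $\Lambda$ is even and convex,
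    \[
        \mbb E\Lambda(Y)\geq\mbb E\Lambda\Bigl(\sum_i\epsilon_i\delta_i\Bigr)\geq\mbb E\Lambda(\sigma/\sqrt2)\geq\frac12\mbb E\Lambda(\sigma)=\frac12\sum_i\mbb E[\delta_i^2\chi(\sigma)].
    \]
    We have $\sigma\leq\lvert\delta_i\rvert+\sum_{j\neq i}\lvert\delta_j\rvert$. Since $\av{\lvert u\rvert}\leq2$, the conditional expectation of the last sum given $x_i,x_i'$ is at most
    \[
        \frac{d-1}d\cdot\frac{2N}{N-2}\leq2.
    \]
    Part 1) of Lemma \ref{lem:Lambda} and Jensen's inequality now give
    \[
        \mbb E[\delta_i^2\chi(\sigma)]\geq\mbb E[\delta_i^2\chi(\lvert\delta_i\rvert+2)]\geq\frac13\mbb E\Lambda(\delta_i).
    \]
    Moreover, $\mbb E[\delta_i\vert x_i]=\frac N{N-1}u(x_i)/(2d)$, so $\mbb E\Lambda(\delta_i)\geq\av{\Lambda(u/d)}/4$. This proves the first inequality.

    For the second one, $\av{\ln(1+u/d)}\leq0$ and part 3) of Lemma \ref{lem:Lambda} yield
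    \[
        \av{g\ln(1+u/d)}\leq\av{u\ln(1+u/d)}\leq6d\av{\Lambda(u/d)}.\qedhere
    \]
\end{proof}

\subsection{The random coding term}

Fix a seed $s$ and write $\xi_m=\xi(\cdot\vert s,m)$. For a family $\nu=(\nu_m)_{m\in\mc M}$ of distributions on $\mc X$, let $i(\nu,\pi)$ be the mutual information between a uniform message and the output of $\nu W^\pi$. Let $\pi$ be uniformly random. It suffices to show that $\mbb E\,i((\xi_m),\pi)\geq R_{1/d}(W)/576$, because we can then average over $s$ and fix $\pi$.

The supports of the $\xi_m$ are disjoint, so their sizes $n_m$ have average at most $d$. Partition $\mc X$ into sets $\mc C_m$ of size $d$ such that $\mc C_m$ contains the $\min(d,n_m)$ most likely points of $\xi_m$. Then
\[
    \xi_m(\mc C_m)\geq\min(1,d/n_m)\geq1-\frac{n_m}{4d},
\]
so $a=K^{-1}\sum_m\xi_m(\mc C_m)\geq3/4$.

Let $\gamma$ be a permutation of $\mc X$ which permutes the sets $\mc C_m$. Define the family $\xi^\gamma$ by letting $\xi^\gamma_{m'}$ be the image of $\xi_m$ under $\gamma$ if $\gamma(\mc C_m)=\mc C_{m'}$. Then $i(\xi^\gamma,\pi)=i((\xi_m),\pi\gamma)$, and $\pi\gamma$ is again uniform. The average of $\xi^\gamma$ over all such $\gamma$ is the family
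\[
    \nu_m=\theta P_{\mc C_m}+(1-\theta)P_{\mc X},\qquad\theta=\frac{a-1/K}{1-1/K}\geq\frac12.
\]
Mutual information is convex in the channel, so $\mbb E\,i((\xi_m),\pi)\geq\mbb E\,i(\nu,\pi)$.

The $\nu_m$ average to $P_{\mc X}$, and each $\pi(\mc C_m)$ is a uniformly random subset of size $d$. Let $Y_z$ be the mean of $g_z-1$ over such a subset. Then
\[
    \mbb E\,i(\nu,\pi)=\int\mbb E\Phi(1+\theta Y_z)\,P_Z(dz)
    \stackrel{(a)}{\geq}\frac14\int\mbb E\Lambda(Y_z)\,P_Z(dz)
    \stackrel{(b)}{\geq}\frac{R_{1/d}(W)}{576},
\]
where $(a)$ is due to parts 1) and 2) of Lemma \ref{lem:Lambda} and $(b)$ is due to Lemma \ref{lem:sampling}. This proves the first part of the theorem.

\subsection{The seed term}

Suppose that the acceptance probabilities of some test based on $(Z,S)$ differ by $\Delta$ under two messages. We call $\Delta$ the \textit{advantage} of the test. Pinsker's inequality, applied to a message uniform on these two, gives
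\begin{equation}\label{eq:pinsker}
    L_\sem\geq\Delta^2/2.
\end{equation}
The eavesdropper can convert each output of $V$ into a sign whose expectation on input $b\in\{-1,1\}$ is $\delta b+\delta'$, for a constant $\delta'$. Let $Z_1,\ldots,Z_\ell$ be these signs.

Set $B=\lvert\mc S\rvert/K$, and let $p_m$ be the distribution of $X$ given $M=m$, averaged over the seed. Let $\mc S_m(x)=\{s:f(s,x)=m\}$ and fix any message $m_1$. Since $\sum_m\lvert\mc S_m(x)\rvert\leq\lvert\mc S\rvert$, there is an $m_0\neq m_1$ for which the $p_{m_1}$-mean of $\lvert\mc S_{m_0}(x)\rvert$ is at most $\lvert\mc S\rvert/(K-1)\leq2B$. By Markov's inequality, the set
\[
    \mc A=\{x:\lvert\mc S_{m_0}(x)\rvert\leq8B\}
\]
has $p_{m_1}(\mc A)\geq3/4$.

If $p_{m_0}(\mc A)\leq1/2$, let the first component of $h$ indicate whether $x\in\mc A$. The sign $Z_1$ then has advantage at least $\delta/4$, and \eqref{eq:pinsker} proves the claim.

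Now assume $p_{m_0}(\mc A)>1/2$, which forces $8B\geq1$. Choose independent fair signs $\epsilon_j(s)$ for $1\leq j\leq\ell$ and $s\in\mc S$. Let $h_j(x)$ be the majority of the $\epsilon_j(s)$ with $s\in\mc S_{m_0}(x)$, where one more independent sign is included if this set has even size.

If $s\notin\mc S_{m_0}(x)$, then $h_j(x)$ and $\epsilon_j(s)$ are independent. If $s\in\mc S_{m_0}(x)$ and this set has $k$ elements, their correlation is the probability that the other votes are tied, which is
\begin{equation}\label{eq:binom}
    \binom{2\lfloor k/2\rfloor}{\lfloor k/2\rfloor}4^{-\lfloor k/2\rfloor}\geq\frac1{\sqrt{2k}}.
\end{equation}
Condition on $(S,X)$ and keep the signs and the channel noise random. Then the products $Z_j\epsilon_j(S)$ are independent and identically distributed. Their mean is zero if $m_1$ was sent. It is nonnegative if $m_0$ was sent, and at least $\beta_0=\delta/(4\sqrt B)$ if in addition $X\in\mc A$.

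Let $\ell'=2i+1$ be the largest odd integer not exceeding $\min(\ell,16B)$, so that $\ell'\geq\min(\ell,16B)/3$. The test takes the majority of the first $\ell'$ products. For independent signs of mean $\beta$, the probability of a positive majority has derivative
\[
    \frac{\ell'}2\binom{2i}i4^{-i}(1-\beta^2)^i
\]
with respect to $\beta$. This is always nonnegative. If $\beta^2\leq1/\ell'$, it is at least $\sqrt{\ell'}/(4\sqrt2)$, by \eqref{eq:binom} and Bernoulli's inequality. Since $\beta_0^2\leq1/\ell'$, the advantage averaged over the choice of the signs is at least
\[
    p_{m_0}(\mc A)\,\frac{\beta_0\sqrt{\ell'}}{4\sqrt2}\geq\frac\delta{32\sqrt2}\sqrt{\frac{\ell'}B}.
\]
Fix signs, and hence $h$, for which the advantage is at least this large. By \eqref{eq:pinsker},
\[
    L_\sem(\xi,hV^\ell)\geq\frac{\delta^2\ell'}{4096B}\geq2^{-14}\delta^2\min\left(1,\frac\ell B\right).
\]
This completes the proof of Theorem \ref{thm:converse}.

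\section{Conclusion}\label{sect:conclusion}

\subsection{Summary}

The security guaranteed by the second-largest eigenvalue of a biregular irreducible function is described exactly by $\Psi_\lambda$. General biregular functions reach the random coding bound, up to a constant factor, with exponentially fewer seeds per message than the eigenvalue requires. Against channels of bounded R\'enyi divergence, and wherever the leakage is small, no security component improves on them by more than a constant factor. For memoryless wiretap channels, the seed rate needed to separate security from error correction completely is the message rate.

\subsection{Open problems}

The constants in Theorems \ref{thm:short} and \ref{thm:converse} are far apart, and we have not tried to optimize them. For channels with $I(W)<1$, we do not know whether the terms $1/d_{\mc S}$ and $1/d_{\mc X}$ can be dropped from Theorem \ref{thm:short}. Finally, the efficient functions of Lemma \ref{lem:efficient} have the optimal seed rate, but not the optimal lower-order term. An efficient version of Theorem \ref{thm:short} by shifted functions would give explicit strong extractors whose seed length and entropy loss are both optimal up to additive constants, compare the discussion in \cite{Agr}.

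\appendices

\section{Proof of Lemma \ref{lem:Lambda}}\label{app:Lambda}

We have $\Lambda(0)=0$, $\Lambda'(u)=\operatorname{sgn}(u)\ln(1+\lvert u\rvert)$ and $\Lambda''(u)=1/(1+\lvert u\rvert)$.

1) Taylor's formula gives $\chi(y)=\int_0^1(1-r)(1+ry)^{-1}dr$. The integrand is convex and decreasing in $y$, and $1+r(y+2)\leq3(1+ry)$. Note also that $\chi(1)=2\ln2-1>1/3$, so $u^2\leq3\Lambda(u)$ for $\lvert u\rvert\leq1$.

2) Only $-1\leq u<0$ needs to be considered. There $\Phi''(1+u)\geq\Lambda''(u)$, and $\ln(1+u)\leq u$ gives $\Phi(1+u)\leq u^2\leq3\Lambda(u)$.

3) On $[0,\infty)$ the derivative $\Lambda'$ is increasing and concave, so $u\Lambda'(u)/2\leq\Lambda(u)\leq u\Lambda'(u)$. For $-1/2\leq u\leq0$ we have $u\ln(1+u)\leq2u^2\leq6\Lambda(u)$.

4) The integral of $\Lambda''$ over any interval of length $y$ is at most $2\Lambda'(y)$. Integrate this over $0\leq y\leq\lvert w\rvert$.

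5) The power series of the exponential function gives $e^{ty}-1-ty\leq t^2(e^{\lvert y\rvert}-1-\lvert y\rvert)$. For $y=\Lambda'(u)$, the bracket equals $\lvert u\rvert-\ln(1+\lvert u\rvert)$. This is at most $\Lambda(u)$, since both vanish at $0$ and their derivatives satisfy $u/(1+u)\leq\ln(1+u)$ for $u\geq0$.

\end{document}
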